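\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{The exact trade-off between privacy and correctness in the quantum generation of one-time tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-time tables are correlated bits that allow two parties to evaluate an AND gate without revealing their inputs. We determine exactly how well a quantum protocol, with any number of messages and with aborts allowed, can generate such a table without a third party. An error probability $\epsilon$ is compatible with guessing advantages $a$ and $b$ for the two inputs if and only if $1-2\epsilon\le(1+\tau a)(1+\tau b)/(1+\tau)$ for all $0\le\tau\le\sqrt2-1$. The whole boundary is attained by a two-message protocol that never aborts and sends one qubit in each direction, together with two classical bits. For small $\epsilon$ the optimal cheating probability is $3/4-\sqrt{\epsilon/8}$. We also find the optimal total leakage per table for large batches, which is strictly smaller when the error is nonzero and some leakage is unavoidable. These results refute, and replace, the asymptotic security claimed for check-based generation of one-time tables. They also give the exact trade-off for noisy oblivious transfer that hides the XOR of the messages, and a stronger bound for quantum homomorphic encryption.
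\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Two parties who distrust each other can compute a function of their inputs with information-theoretic security once they hold suitable correlated randomness \cite{Kilian,Beaver}. The basic unit is the one-time table. It gives Alice two bits $(x,e)$ and Bob two bits $(y,f)$ with $e\oplus f=xy$, while each party's input bit, $x$ or $y$, stays hidden from the other. Classically, the tables have to come from a trusted initializer.

Yu \cite{Yu} proposed to replace the initializer by a quantum protocol that produces many tables, checks a random sample, and aborts if the sample is wrong. The main theorems of that work assert that the leakage of both inputs vanishes asymptotically in the noiseless case. They are false: an attack that passes every check reveals half of Bob's inputs (Appendix~\ref{appB}). The question behind them remains, namely how much privacy quantum preprocessing can provide at a given error rate. To our knowledge, the previous bounds on this trade-off were tight only at isolated points.

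We answer the question completely for a single table. Suppose that the table is wrong with probability $\epsilon$, that a cheating Bob guesses $x$ with probability at most $(1+a)/2$, and that a cheating Alice guesses $y$ with probability at most $(1+b)/2$. Theorem~\ref{thm1} says that the largest possible value of $E=1-2\epsilon$ is
\begin{equation}\label{eq:main}
E^*(a,b)=\min_{0\le\tau\le\sqrt2-1}\frac{(1+\tau a)(1+\tau b)}{1+\tau}.
\end{equation}
At $a=b=0$ this is Tsirelson's bound $1/\sqrt2$ \cite{Tsirelson}. At the other end, error-free tables exist exactly when $a+b\ge1$, so some party can cheat with probability $3/4$. The lower bound that follows from earlier work is $2/3$. Protocol~\ref{p1} attains \eqref{eq:main} for all $a$ and $b$ with two messages and no checks.

We then consider batches, where leakage is averaged over many tables as in \cite{Yu}. Here checking does help. Theorem~\ref{thm2} gives the smallest average value of $a+b$ at every error rate, and Protocol~\ref{p2} approaches it with one message and one check.

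The converse in Theorem~\ref{thm1} combines Kitaev's semidefinite programming method \cite{Kitaev,ABDR} with a new inequality, which bounds the CHSH operator by a tensor product of two local operators that certify privacy.

Section~\ref{sec2} reviews earlier work and fixes the model. Section~\ref{sec3} gives the protocols and proves that they are optimal. Sections~\ref{sec4} to \ref{sec6} apply the results to classical computation, homomorphic encryption and no-signaling correlations. Section~\ref{sec7} discusses the assumptions, and Sec.~\ref{sec8} lists open problems.

\section{Preliminaries}\label{sec2}

A one-time table is a random oblivious transfer in which Alice's messages are $m_0=e$ and $m_1=e\oplus x$, and Bob holds $y$ and $f=m_y$ \cite{WW}. Perfect quantum oblivious transfer is impossible \cite{Lo}. Salvail, Schaffner and Sot\'akov\'a \cite{SSS} showed that nontrivial correlations leak information to a party who postpones all measurements. Gold \emph{et al.} \cite{Gold} recently computed exact privacy errors for the standard pure state that encodes an error-free table.

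For general protocols with aborts, Chailloux, Kerenidis and Sikora \cite{CKS} proved that some party can cheat with probability $0.5852$. This was raised to $2/3$ by Chailloux, Gutoski and Sikora \cite{CGS}, and rederived by Amiri \emph{et al.} \cite{Amiri}. In those works the receiver tries to guess both messages. Since that also reveals $x=m_0\oplus m_1$, their inequality implies $a+2b\ge1$ for error-free tables. Hu, Ouyang and Tomamichel \cite{HOT} extended it to nonzero error, with a loss of order $\sqrt\epsilon$. Reichmuth \emph{et al.} \cite{Reichmuth} optimized noisy one-message protocols that use symmetric pure states and hide the choice bit perfectly.

The work closest to ours is \cite{CKS14}, which uses the same two guessing tasks as we do. It derives a trade-off from Kitaev's coin-flipping bound, and shows that the best correctness at $a=b=0$ is $\cos^2(\pi/8)$.

We use the standard model. The registers are finite-dimensional, the number of messages is arbitrary but bounded, and the parties start without correlations. At the end, Alice either aborts or accepts and outputs $(x,e)$. Bob either aborts or accepts and outputs $(y,f)$. Local randomness, checks, restarts and the combination of several raw tables are all allowed inside the protocol. The \emph{correlation} of the protocol is
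\begin{equation}
\begin{split}
E={}&\Pr[\text{both accept},\ e\oplus f=xy]\\
&-\Pr[\text{both accept},\ e\oplus f\ne xy]
\end{split}
\end{equation}
in an honest run, and its \emph{error} is $\epsilon=(1-E)/2$. The protocol has \emph{leakages at most $(a,b)$} if
\begin{equation}\label{eq:leak}
\begin{split}
\Pr[\text{Alice accepts, Bob guesses }x]&\le\tfrac{1+a}{2},\\
\Pr[\text{Bob accepts, Alice guesses }y]&\le\tfrac{1+b}{2}.
\end{split}
\end{equation}
In each line the guessing party is arbitrary and the other is honest. For uniform inputs and no aborts, the leakage is the trace distance between the cheater's states for the two values of the input. This is one of the privacy measures used in \cite{Yu}.

We write $V\ge\pm X$ for the two operator inequalities $V\ge X$ and $V\ge-X$. For $s,t\ge0$ let
\begin{equation}\label{eq:g}
\begin{split}
g(s,t)&=\min_{1\le p\le\sqrt2}\Big(\frac sp+pt\Big)\\
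&=\begin{cases}
s+t,& s\le t,\\
2\sqrt{st},& t\le s\le2t,\\
(s+2t)/\sqrt2,& s\ge2t.
\end{cases}
\end{split}
\end{equation}
With $p=1+\tau$ we have $1+\tau a=(1-a)+pa$, so \eqref{eq:main} becomes
\begin{equation}\label{eq:Estar}
E^*(a,b)=a+b-2ab+g\big((1-a)(1-b),\,ab\big).
\end{equation}
In particular, for $a,b\in[0,1]$ we have $E^*(a,b)=1$ exactly when $a+b\ge1$.

\section{Optimal quantum protocols for generating one-time tables}\label{sec3}

\subsection{A protocol for one table}

We use two measurements. The \emph{CHSH measurement} acts on an EPR pair $(\ket{00}+\ket{11})/\sqrt2$. Each party draws a fresh uniform input. Alice measures $\sigma_z$ if $x=0$ and $\sigma_x$ if $x=1$, and Bob measures $(\sigma_z+(-1)^y\sigma_x)/\sqrt2$. Their outcomes are $(-1)^e$ and $(-1)^f$. The correlation is $1/\sqrt2$, and nothing leaks.

The \emph{qutrit measurement} has four outcomes $(x,e)$, with POVM elements $\ket{\mu_{xe}}\bra{\mu_{xe}}$, where
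\begin{equation}
\ket{\mu_{xe}}=\tfrac12\ket2+\tfrac{(-1)^e}{\sqrt2}\ket x .
\end{equation}
Bob uses the same measurement to obtain $(y,f)$. Direct calculation gives
\begin{align}
\sum_e(-1)^e\ket{\mu_{xe}}\bra{\mu_{xe}}&=\tfrac1{\sqrt2}\big(\ket x\bra2+\ket2\bra x\big),\label{eq:q1}\\
\sum_{x,e}(-1)^x\ket{\mu_{xe}}\bra{\mu_{xe}}&=\ket0\bra0-\ket1\bra1.\label{eq:q2}
\end{align}
Let $\ket\Phi=\frac12\sum_{x,y\in\{0,1\}}(-1)^{xy}\ket{x,y}$. By \eqref{eq:q1}, the possibly subnormalized state
\begin{equation}\label{eq:state}
\sqrt s\,\ket{2,2}+\sqrt t\,\ket\Phi
\end{equation}
contributes $2\sqrt{st}$ to the correlation. At $s=t=1/2$ this is the pure-state encoding of the table studied in \cite{SSS,Gold}, restricted to its support.

The protocol mixes these two methods with the two trivial ones, in which one party knows the other's input. Mixing in trivial protocols is an idea from \cite{CGS,Amiri}. The difficulty is that a cheater may bias the mixture. We prevent this by letting each party prepare a flag qubit that decides whether its own input is exposed. The branches with no flag raised and with both flags raised are kept coherent.

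\begin{protocol}[One table from two messages]\label{p1}
The parameters are $a,b\ge0$ with $a+b\le1$. Put $s=(1-a)(1-b)$, $t=ab$ and $\kappa=\min\{1,2t/s\}$, with $\kappa=1$ if $s=0$.
\begin{enumerate}
\item Bob prepares $\sqrt{1-b}\,\ket{00}+\sqrt b\,\ket{11}$ on qubits $J'J$ and sends $J'$.
\item Alice prepares $\sqrt{1-a}\,\ket0+\sqrt a\,\ket1$ on a qubit $I$. She applies the instrument from $IJ'$ to $I$ with Kraus operators
\begin{align*}
K_1&=\ket1\bra{10},\qquad K_2=\ket0\bra{01},\\
K_3&=\sqrt{1-\kappa}\,\ket0\bra{00},\\
K_4&=\sqrt\kappa\,\ket0\bra{00}+\ket1\bra{11}.
\end{align*}
\item Alice sends the outcome together with a qubit $M$. The parties act as follows.

\emph{Outcome 1.} Alice draws $x$ uniformly, sets $e=0$, and puts $M$ in the state $\ket x$. Bob reads $x$ from $M$, draws $y$ uniformly, and sets $f=xy$.

\emph{Outcome 2.} Alice draws independent uniform bits $x$ and $z$, sets $e=xz$, and puts $M$ in the state $\ket z$. Bob measures $J$ and $M$ in the computational basis. If $J=1$ he outputs $y=z$ and $f=0$. Otherwise he outputs uniform bits.

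\emph{Outcome 3.} $M$ is half of an EPR pair prepared by Alice, and both parties perform the CHSH measurement.

\emph{Outcome 4.} Alice maps $I$ isometrically to a qutrit and $M$ by $\ket0\mapsto\ket{2,0}$ and $\ket1\mapsto\ket\Phi$. Bob identifies the states $\ket{10},\ket{11},\ket{00}$ of $JM$ with the qutrit states $\ket0,\ket1,\ket2$. Both perform the qutrit measurement. On the remaining state $\ket{01}$ of $JM$, Bob outputs uniform bits.
\end{enumerate}
\end{protocol}

\begin{proposition}\label{prop:ach}
Protocol~\ref{p1} has correlation $E^*(a,b)$ and leakages at most $(a,b)$.
\end{proposition}

\begin{proof}
In an honest run, outcomes 1 and 2 have probabilities $a(1-b)$ and $(1-a)b$, and both give a correct table. Outcome 3 has probability $(1-\kappa)s$. Outcome 4 leaves the state \eqref{eq:state} with $s$ replaced by $\kappa s$. Hence
\[
E=a+b-2ab+\frac{(1-\kappa)s}{\sqrt2}+2\sqrt{\kappa st}.
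\]
The condition $a+b\le1$ means $t\le s$, so the last two terms add up to $g(s,t)$. This gives \eqref{eq:Estar}.

For privacy, let $X$ be the difference of the two POVM elements that determine the honest party's input. Let $R$ be the corresponding difference for the cheater's guess, so that $1\ge\pm R$. The guess is right with probability $(1+\langle X\otimes R\rangle)/2$. If $F\ge\pm X$, then
\begin{equation}\label{eq:flag}
X\otimes R\le F\otimes1,
\end{equation}
because twice the difference of the two sides is $(F-X)\otimes(1+R)+(F+X)\otimes(1-R)$.

Suppose that Alice cheats. Bob's operator for $(-1)^y$ is zero if she announces outcome 1 or 3. It is $\ket1\bra1_J\otimes\sigma_z$ if she announces outcome 2 or 4, where the last case uses \eqref{eq:q2}. So \eqref{eq:flag} applies in all cases with $F=\ket1\bra1_J\otimes1$. Bob keeps $J$, so $\langle F\rangle=b$ whatever Alice does.

Suppose that Bob cheats. For outcomes 2 and 3, $x$ is uniform and independent of everything he holds. Outcome 1 contributes at most its probability to his advantage. By \eqref{eq:q2} and \eqref{eq:flag}, outcome 4 contributes at most the weight of $\ket1_I$ in that branch. The total is at most the expectation of
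\[
K_1^\dagger K_1+K_4^\dagger\ket1\bra1K_4=\ket1\bra1_I\otimes1_{J'},
\]
which equals $a$ for every state of $J'$.
\end{proof}

\subsection{Inequalities for the CHSH operator}

In this subsection $X$ and $S$ are commuting Hermitian unitaries on Alice's space, which stand for $(-1)^x$ and $(-1)^e$. Likewise $Y$ and $T$ stand for $(-1)^y$ and $(-1)^f$ on Bob's space. Put $\Pi_0=(1+X)/2$ and $\Pi_1=(1-X)/2$. The observable $(-1)^{e+f+xy}$ is
\begin{equation}
C=(S\otimes T)D,\qquad D=\Pi_0\otimes1+\Pi_1\otimes Y,
\end{equation}
and its two factors commute.

By \eqref{eq:flag}, any operator $V\ge\pm X$ certifies that the advantage in guessing $x$ is at most $\langle V\rangle$. We first put such certificates in a normal form. Call $V_0$ \emph{balanced} for $X$ if $V_0>0$ and $XV_0X=V_0^{-1}$.

\begin{proposition}\label{prop:normal}
Every balanced $V_0$ satisfies $V_0\ge\pm X$ and $V_0^2\ge\pm X$. Conversely, if $V\ge\pm X$, there is a balanced $V_0\le V$.
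\end{proposition}

\begin{proof}
If $V_0$ is balanced, then $XV_0^{-1/2}=V_0^{1/2}X$. Thus $V_0^{-1/2}XV_0^{-1/2}=X$ has norm one, which gives $V_0\ge\pm X$. The square of a balanced operator is balanced.

Now let $V\ge\pm X$. Then $V\ge0$. A vector in the kernel of $V$ lies in the kernels of both $V+X$ and $V-X$, hence in the kernel of $X$. So $V>0$. The operator $N=V^{-1/2}XV^{-1/2}$ is an invertible Hermitian contraction, with $N^{-1}=V^{1/2}XV^{1/2}$. Set $V_0=V^{1/2}|N|V^{1/2}$. Then $0<V_0\le V$, and
\[
V_0XV_0=V^{1/2}|N|N^{-1}|N|V^{1/2}=V^{1/2}NV^{1/2}=X.
\]
This is equivalent to $XV_0X=V_0^{-1}$.
\end{proof}

The next inequality compares a certificate on Bob's side with a certificate on Alice's side.

\begin{proposition}\label{prop:one}
Let $0<\lambda\le1$, $V\ge\pm X$ and $W\ge\pm Y$. Then
\begin{equation}\label{eq:one}
(1+\lambda)\,C\big[1\otimes(1+\lambda W)^{-1}\big]C\le(1+\lambda V)\otimes1 .
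\end{equation}
\end{proposition}

\begin{proof}
Since $T$ commutes with $Y$, we have $TWT\ge\pm Y$. Choose $W_0\le TWT$ balanced for $Y$. Inversion reverses the operator order, so
\begin{align*}
&C\big[1\otimes(1+\lambda W)^{-1}\big]C\\
&\quad=D\big[1\otimes(1+\lambda TWT)^{-1}\big]D\\
&\quad\le D\big[1\otimes(1+\lambda W_0)^{-1}\big]D\\
&\quad=\Pi_0\otimes(1+\lambda W_0)^{-1}+\Pi_1\otimes(1+\lambda W_0^{-1})^{-1}.
\end{align*}
The last operator and the right side of \eqref{eq:one} both commute with $1\otimes W_0$. It therefore suffices to show, for each eigenvalue $w>0$ of $W_0$, that
\begin{equation}\label{eq:scalar}
\frac{1+\lambda}{1+\lambda w}\,\Pi_0+\frac{1+\lambda}{1+\lambda/w}\,\Pi_1\le1+\lambda V .
\end{equation}
Suppose that $w\le1$, and put $u=(1-w)/(1+\lambda w)\in[0,1]$. The first coefficient equals $1+\lambda u$. The second equals
\[
1-\lambda\,\frac{1-w}{w+\lambda}\le1-\lambda u,
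\]
because $(1+\lambda w)-(w+\lambda)=(1-w)(1-\lambda)\ge0$. So the left side of \eqref{eq:scalar} is at most $1+\lambda uX$. Finally $uX\le V$, since $uX$ is a convex combination of $X$ and $-X$. For $w>1$, replace $w$ by $1/w$ and exchange $\Pi_0$ with $\Pi_1$.
\end{proof}

Kitaev's method controls tensor products of certificates, so we need a bound of that form. We obtain one by applying \eqref{eq:one} to squared operators.

\begin{proposition}\label{prop:prod}
Let $0<\tau\le\sqrt2-1$, $V\ge\pm X$ and $W\ge\pm Y$. Then
\begin{equation}\label{eq:prod}
(1+\tau)\,C\le(1+\tau V)\otimes(1+\tau W).
\end{equation}
\end{proposition}

\begin{proof}
The right side increases with $V$ and $W$. By Proposition~\ref{prop:normal} we may therefore assume that both are balanced. Define the commuting operators $G=(1+\tau V)\otimes1$ and $H=1\otimes(1+\tau W)$. Let $\lambda=2\tau+\tau^2$, so that $1+\lambda=(1+\tau)^2\le2$. Then
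\[
(1+\tau V)^2=1+\lambda V',\qquad V'=\frac{2\tau V+\tau^2V^2}{\lambda}.
\]
The operator $V'$ is a convex combination of $V$ and $V^2$, so $V'\ge\pm X$. The same holds on Bob's side. Proposition~\ref{prop:one} gives $(1+\tau)^2\,CH^{-2}C\le G^2$, that is,
\[
\|G^{-1}CH^{-1}\|\le\frac1{1+\tau}.
\]
The Hermitian operator $\tilde C=(GH)^{-1/2}C(GH)^{-1/2}$ satisfies
\[
(G^{-1/2}H^{1/2})\,\tilde C\,(G^{-1/2}H^{1/2})^{-1}=G^{-1}CH^{-1}.
\]
Similar operators have the same eigenvalues, so $\tilde C\le1/(1+\tau)$. This is \eqref{eq:prod}.
\end{proof}

\subsection{Optimality for one table}

Consider an arbitrary protocol. Keep all random choices in superposition and postpone all measurements. The honest run then ends in a pure state $\ket\Psi$ of the two private registers, followed by a projective measurement on each.

Let $P_A$ and $P_B$ project onto the accepting subspaces. The observables $X,S,Y,T$ and $C$ are defined on these subspaces as above, and we extend them by zero. Then $E=\bra\Psi C\ket\Psi$.

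The following is Kitaev's product bound \cite{Kitaev,ABDR}, written for our guessing tasks. Appendix~\ref{appA} contains a proof.

\begin{proposition}\label{prop:kit}
Suppose that a protocol has leakages at most $(a,b)$. For all $0<\tau\le1$ and $\eta>0$ there are local operators $G\ge P_A\pm\tau X$ and $H\ge P_B\pm\tau Y$ with
\[
\bra\Psi G\otimes H\ket\Psi\le(1+\tau a+\eta)(1+\tau b+\eta).
\]
\end{proposition}

To deal with aborts, we note that $G\ge P_A\pm\tau X$ implies
\begin{equation}\label{eq:short}
G\ge(1+\tau V)\oplus0
\end{equation}
for some $V\ge\pm X$ on the accepting subspace. Indeed, let $V$ be the Schur complement of the positive semidefinite operator $\hat V=(G-P_A)/\tau$. It is defined by $\bra vV\ket v=\inf_{v'}\bra{v+v'}\hat V\ket{v+v'}$, where $v'$ ranges over the aborting subspace. Then $\hat V\ge V\oplus0$. Also $V\ge\pm X$, because $\hat V\ge\pm X$ and $Xv'=0$.

\begin{theorem}\label{thm1}
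Let $a,b\in[0,1]$. The maximum correlation of a quantum protocol with leakages at most $(a,b)$ is $E^*(a,b)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ach} gives a protocol when $a+b\le1$. When $a+b>1$, use the protocol for $(1-b,b)$, whose correlation is $1$.

For the converse, fix $0<\tau\le\sqrt2-1$ and take $G$ and $H$ from Proposition~\ref{prop:kit}. Apply \eqref{eq:short} on both sides, and then apply Proposition~\ref{prop:prod} on the product of the accepting subspaces. This gives $(1+\tau)C\le G\otimes H$, so
\[
(1+\tau)E\le(1+\tau a+\eta)(1+\tau b+\eta).
\]
Let $\eta\to0$. The remaining case $\tau=0$ only says $E\le1$.
\end{proof}

\begin{corollary}\label{cor:L}
Let $\epsilon_0=(17-12\sqrt2)/2\approx0.0147$ and $\epsilon_1=\sin^2(\pi/8)\approx0.146$. Among protocols with error at most $\epsilon$ and leakages at most $(a,b)\in[0,1]^2$, the minimum of $a+b$ is
\begin{equation}
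L(\epsilon)=\begin{cases}
1-\sqrt{2\epsilon},&\epsilon\le\epsilon_0,\\[2pt]
\dfrac{2\big(2^{1/4}\sqrt{1-2\epsilon}-1\big)}{\sqrt2-1},&\epsilon_0\le\epsilon\le\epsilon_1,\\[6pt]
0,&\epsilon\ge\epsilon_1.
\end{cases}
\end{equation}
It is attained at $a=b$. For $\epsilon\le\epsilon_0$, the optimal value of the larger cheating probability is therefore $3/4-\sqrt{\epsilon/8}$.
\end{corollary}

\begin{proof}
Put $d=(a+b)/2$. Equation~\eqref{eq:main} and the arithmetic--geometric mean inequality give $E^*(a,b)\le E^*(d,d)$. By \eqref{eq:Estar}, $E^*(d,d)$ equals $(1+(\sqrt2-1)d)^2/\sqrt2$ for $d\le\sqrt2-1$. It equals $1-(1-2d)^2$ for $\sqrt2-1\le d\le1/2$. Both expressions increase with $d$. Solving $E^*(d,d)=1-2\epsilon$ for $2d$ gives $L(\epsilon)$.
\end{proof}

\subsection{Batches of tables}

A \emph{batch protocol} outputs $n$ tables or aborts. Its correlation is the average over the tables. Its leakages are defined by \eqref{eq:leak} for a uniformly random table, whose index the cheater learns after the interaction and before guessing. Theorem~\ref{thm1} does not apply here, because the random index is chosen outside the protocol.

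The converse for batches uses only a party who follows the protocol coherently and changes its final measurement, as in \cite{Lo,SSS}. No check can detect such a party.

\begin{proposition}\label{prop:passive}
Suppose that local measurements on a bipartite pure state $\ket\Psi$ give a table with correlation $E$. Suppose that \eqref{eq:leak} holds for all guesses made by measuring one's own half of $\ket\Psi$. Then for $0\le\lambda\le1$,
\begin{equation}\label{eq:passive}
(1+\lambda)E^2\le(1+\lambda a)(1+\lambda b).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the measurements are projective and that $\lambda>0$. By the last paragraph of Appendix~\ref{appA}, for each $\eta>0$ there is $G\ge P_A\pm\lambda X$ with $\langle G\otimes1\rangle\le1+\lambda a+\eta$. There is a similar $H$ for Bob. Take $V$ and $W$ from \eqref{eq:short}, with $\lambda$ in place of $\tau$.

On the product of the accepting subspaces, put $G_0=(1+\lambda V)\otimes1$ and $H_0=1\otimes(1+\lambda W)$. Let $\ket{\Psi_0}=(P_A\otimes P_B)\ket\Psi$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:one} give
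\begin{align*}
E^2&\le\bra{\Psi_0}CH_0^{-1}C\ket{\Psi_0}\bra{\Psi_0}H_0\ket{\Psi_0}\\
&\le\frac{\bra{\Psi_0}G_0\ket{\Psi_0}\bra{\Psi_0}H_0\ket{\Psi_0}}{1+\lambda}.
\end{align*}
The two factors in the numerator are at most $\bra\Psi G\otimes1\ket\Psi$ and $\bra\Psi1\otimes H\ket\Psi$. Let $\eta\to0$.
\end{proof}

\begin{protocol}[A batch from one message]\label{p2}
The parameters are $d\in[0,1/2]$, $n$ and $\eta>0$. Put $d'=\max\{d,1/3\}$ and $k=\lfloor nd/d'\rfloor$.
\begin{enumerate}
\item Alice prepares $k$ copies of $\sqrt{1-d'}\,\ket{2,2}+\sqrt{d'}\,\ket\Phi$ and $n-k$ EPR pairs. She sends Bob one half of each.
\item Let $F_j=1-\ket2\bra2$ on Bob's $j$th qutrit. He performs the two-outcome projective measurement that tests whether $\sum_jF_j\le kd'+\eta n$. He aborts if the test fails.
\item Both parties perform the qutrit measurement on each qutrit and the CHSH measurement on each qubit.
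\end{enumerate}
\end{protocol}

\begin{theorem}\label{thm2}
Let $a,b\in[0,1]$ and $d=(a+b)/2$. Every batch protocol with leakages at most $(a,b)$ satisfies \eqref{eq:passive}. Hence, if $d\le1/2$,
\begin{equation}\label{eq:batch}
E\le g(1-d,d)=\begin{cases}(1+d)/\sqrt2,&d\le\frac13,\\ 2\sqrt{d(1-d)},&d\ge\frac13.\end{cases}
\end{equation}
Conversely, Protocol~\ref{p2} with $\eta=n^{-1/3}$ has leakages at most $(d,d+\eta)$, and its correlation tends to $g(1-d,d)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $E_j$ be the correlation of the $j$th table. Let $a_j,b_j\ge-1$ be its exact leakages when the guesses are made by measuring the honest final state $\ket\Psi$. Their averages over $j$ are at most $a$ and $b$. Proposition~\ref{prop:passive} gives
\[
\sqrt{1+\lambda}\,|E_j|\le\sqrt{(1+\lambda a_j)(1+\lambda b_j)}.
\]
Averaging and applying the Cauchy--Schwarz inequality proves \eqref{eq:passive} for the batch. With $p=\sqrt{1+\lambda}$, it follows that $E\le(1+\lambda d)/p=(1-d)/p+pd$. Minimizing over $p$ gives \eqref{eq:batch}.

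In Protocol~\ref{p2}, Eqs.~\eqref{eq:q2} and \eqref{eq:flag} bound Bob's average advantage by $kd'/n\le d$. For a cheating Alice, apply them to the subnormalized state that passes Bob's test. On that state $\sum_jF_j\le(d+\eta)n$, so she succeeds with probability at most $(1+d+\eta)/2$.

Without the test, the honest correlation would be
\[
\frac kn\cdot2\sqrt{d'(1-d')}+\Big(1-\frac kn\Big)\frac1{\sqrt2},
\]
which tends to $g(1-d,d)$. By Hoeffding's inequality, the test fails with probability at most $\exp(-2\eta^2n)$. It therefore changes the correlation by at most $2\exp(-\eta^2n)$.
\end{proof}

For $\epsilon\le1/2-\sqrt2/3\approx0.0286$, the optimal total leakage per table is thus $1-2\sqrt{\epsilon(1-\epsilon)}$. Batches do strictly better than single tables whenever $0<d<1/2$. The minimizing $p=1+\tau$ in \eqref{eq:batch} then exceeds $1$, and $(1+\tau d)^2<1+(2\tau+\tau^2)d$. For error-free tables both models require $a+b\ge1$.

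\section{Applications in two-party classical computation}\label{sec4}

The dictionary in Sec.~\ref{sec2} turns Theorem~\ref{thm1} into a complete solution of the oblivious transfer trade-off considered in \cite{CKS14}.

\begin{corollary}
Let $a,b\in[0,1]$. Consider quantum protocols for random 1-out-of-2 oblivious transfer, without honest aborts, in which the receiver guesses $m_0\oplus m_1$ with probability at most $(1+a)/2$ and the sender guesses the choice bit with probability at most $(1+b)/2$. The best probability that an honest receiver obtains the correct message is $(1+E^*(a,b))/2$.
\end{corollary}

The same trade-off holds for the AND gate with distributed output on uniform inputs $u$ and $v$. Such a gate produces a table by definition. In the other direction we use the standard procedure \cite{Beaver,Yu}. The parties announce $u'=u\oplus x$ and $v'=v\oplus y$, and they output $e\oplus xv'$ and $f\oplus u'v$. The XOR of the outputs is $uv$ exactly when the table is correct. Guessing $u$ or $v$ is equivalent to guessing $x$ or $y$.

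The converse extends to every Boolean function $h(u,v)$ that is not of the form $h_1(u)\oplus h_2(v)$. Such a function has inputs $u_0,u_1,v_0,v_1$ on which its four values have odd parity. Then $h(u_x,v_y)$ equals $xy$ up to terms that the parties can remove locally. A protocol that computes XOR shares of $h$ with error at most $\epsilon$ on every input therefore gives a table. Its advantages for distinguishing $u_0$ from $u_1$ and $v_0$ from $v_1$ satisfy $a+b\ge L(\epsilon)$.

\section{Applications in two-party quantum computation}\label{sec5}

We use the definitions of \cite{HOT} for quantum homomorphic encryption, with all distances measured by the trace distance. A scheme is $\epsilon$-correct if the decrypted output is always within $\epsilon$ of the ideal output. It is $\epsilon_d$-data private if the key-averaged ciphertexts of any two inputs are within $\epsilon_d$. It is $\epsilon_c$-circuit private if, for every purified message of the client, a simulator with one use of the ideal channel reproduces the client's final state within $\epsilon_c$. The simulator must work for all channels in the supported family.

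By a reduction from oblivious transfer, Ref.~\cite{HOT} proves $2\epsilon_d+2\epsilon_c\ge1-8\sqrt\epsilon$ for schemes that support Clifford circuits. The same type of reduction now gives more.

For bits $x$ and $e$, let $\mathcal F_{xe}$ be the two-qubit channel that dephases both qubits and then maps $\ket{y,z}$ to $\ket{y,z\oplus e\oplus xy}$. It is a mixture of Clifford unitaries. Correctness and circuit privacy pass to mixtures by convexity, so a scheme for two-qubit Clifford circuits supports these channels.

\begin{corollary}
Every scheme that supports the four channels $\mathcal F_{xe}$ satisfies $\epsilon_d+2\epsilon_c\ge L(\epsilon)$. In particular, for $\epsilon\le\epsilon_0$,
\begin{equation}\label{eq:qhe}
\epsilon_d+2\epsilon_c\ge1-\sqrt{2\epsilon}.
\end{equation}
\end{corollary}

\begin{proof}
Bob acts as the client and encrypts $\ket{y,0}$ for a uniform $y$. Alice evaluates $\mathcal F_{xe}$ for uniform $x$ and $e$. Bob decrypts and measures the second qubit to obtain $f$. This produces a table with error at most $\epsilon$, and Alice's advantage in guessing $y$ is at most $\epsilon_d$.

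The channel $(\mathcal F_{x0}+\mathcal F_{x1})/2$ does not depend on $x$. The simulator's output therefore gives no information about $x$, and a cheating Bob guesses $x$ with probability at most $1/2+\epsilon_c$. Apply Corollary~\ref{cor:L} with $a=\min\{1,2\epsilon_c\}$ and $b=\epsilon_d$.
\end{proof}

For the family of these four channels, both ends of the line \eqref{eq:qhe} at $\epsilon=0$ are attained. Sending the input in the clear gives $(\epsilon_d,\epsilon_c)=(1,0)$. For the other end, the client uses the quantum one-time pad, and the server returns the ciphertext together with $(x,e)$. The client then decrypts and applies the channel. A simulator can learn $e$ from one query and guess $x$, so this gives $(0,1/2)$.

\section{Application to no-signaling correlations}\label{sec6}

Reference~\cite{Yu} also asks for the noisy Popescu--Rohrlich correlations \cite{PR}. These have uniform outputs and satisfy $\Pr[e\oplus f=xy\,|\,x,y]=(1+E)/2$ for all $x$ and $y$.

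Protocol~\ref{p1} produces exactly this distribution after the usual symmetrization \cite{MAG}. Alice appends three uniform bits $\alpha,\beta,\gamma$ to her message, and the parties replace their bits by
\begin{align*}
x'&=x\oplus\alpha,& e'&=e\oplus\beta x\oplus\alpha\beta\oplus\gamma,\\
y'&=y\oplus\beta,& f'&=f\oplus\alpha y\oplus\gamma.
\end{align*}
The error bit $e\oplus f\oplus xy$ is unchanged, and $(x',y',f')$ is uniform and independent of it. The leakages are unchanged because both parties know $\alpha$ and $\beta$.

Thus $E^*(a,b)$ states exactly how far quantum communication can raise the CHSH correlation above Tsirelson's bound, given how much it may reveal about each input. If Bob's input must stay perfectly hidden, for example, the answer is $a+(1-a)/\sqrt2$. Bell tests with leaking inputs have been analyzed in other leakage models in \cite{MA,ZC}.

\section{Discussions}\label{sec7}

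{\bf 1. Checks and assumptions on the parties}

Theorem~\ref{thm2} applies to all the check-based protocols of \cite{Yu} and to their qutrit variants \cite{Yu21}. As the error tends to zero, the limiting total leakage is at least $1$, however many tables are checked or combined.

Reference~\cite{Yu} assumes that a party values its own privacy more than the other party's data. This does not remove the problem. The attack behind Theorem~\ref{thm2} leaves the other party's view unchanged, so it costs the attacker no privacy and adds no risk of an abort.

{\bf 2. Penalties and trusted entanglement}

The converse in Theorem~\ref{thm1} survives a moderate penalty for being caught. Define the cheater's advantage as the probability of an accepted right guess, minus that of an accepted wrong guess, minus $\Lambda$ times the probability of an abort. Equation~\eqref{eq:leak} is the case $\Lambda=1$. The payoff bound \eqref{eq:payoff} remains true whenever $\tau\Lambda\le1$, so the converse holds for all $\Lambda\le1+\sqrt2$. Protocol~\ref{p1} never aborts, so the optimum is the same.

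Proposition~\ref{prop:passive} uses only the purity of the final state. The bound in Theorem~\ref{thm2} therefore also holds if a trusted device first gives the parties any pure entangled state.

{\bf 3. Scope of the security notion}

Our protocols are optimal for the probability of guessing the input bits, which are the masks on the data in the later computation. We make no claim of composable security. Our lower bounds also do not apply to the different oblivious transfer game of \cite{CKS,Amiri}, in which the receiver must guess both messages.

\section{Conclusion}\label{sec8}

We have found the exact region of error and two-sided leakage for the quantum generation of a one-time table, and a two-message protocol that attains its boundary. For batches we have found the optimal total leakage at every error rate. Three questions remain open. The first is the exact batch region when the two leakages differ. The second is the optimum when a cheater must guess all the inputs of a batch with a single measurement. The third is the corresponding trade-off for tables over larger fields.

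\appendix

\section{Proof of the product bound}\label{appA}

The argument is that of \cite{Kitaev,ABDR}, with a different final payoff.

\begin{lemma}\label{lem:dual}
Let $\mathcal S$ be a nonempty compact convex set of states on $A$, and let $Q\ge0$ act on $AM$. Suppose that $\Tr Q\omega\le c$ for every state $\omega$ with $\Tr_M\omega\in\mathcal S$. Then for every $\eta>0$ there is $Z\ge0$ with $Z\otimes1\ge Q$ and $\Tr Z\rho\le c+\eta$ for all $\rho\in\mathcal S$.
\end{lemma}

\begin{proof}
For fixed $\rho$, semidefinite programming duality gives
\[
\max_{\omega\ge0,\ \Tr_M\omega=\rho}\Tr Q\omega=\inf_{Z\otimes1\ge Q}\Tr Z\rho,
\]
since the left problem is feasible and the right one is strictly feasible. Now maximize over $\rho\in\mathcal S$. The function $\Tr Z\rho$ is bilinear, both sets are convex, and $\mathcal S$ is compact. The minimax theorem therefore exchanges the maximum and the infimum.
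\end{proof}

Write the protocol on registers $A$, $M$ and $B$, each initially in the state $\ket0$. In round $j=1,\dots,m$, Alice applies a unitary $U_j$ to $AM$, and then Bob applies a unitary $U'_j$ to $MB$. We may assume that $U_1$ begins by swapping $M$ with a blank part of $A$. We may also assume that $U'_m$ ends by swapping $M$ with a blank part of $B$. The honest final state $\ket\Psi$ of $AB$ is then pure.

A cheating Bob can keep a purification of $A$, and so can supply any extension of its state to $AM$. The sets of states of $A$ that he can reach are therefore $\mathcal S_0=\{\ket0\bra0\}$ and
\[
\mathcal S_j=\{\Tr_MU_j\omega U_j^\dagger:\ \omega\ge0,\ \Tr_M\omega\in\mathcal S_{j-1}\}.
\]
These sets are compact and convex.

At the end, pay Bob $1+\tau$ for an accepted right guess, $1-\tau$ for an accepted wrong guess, and $0$ if Alice aborts. If the first two events have probabilities $q_+$ and $q_-$, his expected payoff is
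\begin{equation}\label{eq:payoff}
\begin{split}
(1+\tau)q_++(1-\tau)q_-&\le1-\tau+2\tau q_+\\
&\le1+\tau a.
\end{split}
\end{equation}
When his guess is written in a qubit, the payoff operator is
\[
Q=(P_A+\tau X)\otimes\ket0\bra0+(P_A-\tau X)\otimes\ket1\bra1.
\]
Apply Lemma~\ref{lem:dual} to $Q$ and $\mathcal S_m$, with tolerance $\eta'=\eta/(m+1)$. It gives $G_m\ge P_A\pm\tau X$ with $\Tr G_m\rho\le1+\tau a+\eta'$ on $\mathcal S_m$.

Next, for $j=m,\dots,1$, apply the lemma to $U_j^\dagger(G_j\otimes1)U_j$ and $\mathcal S_{j-1}$. This gives $G_{j-1}\ge0$ with
\[
G_{j-1}\otimes1\ge U_j^\dagger(G_j\otimes1)U_j,
\]
and the bound grows by $\eta'$ at each step. Hence $\bra0G_0\ket0\le1+\tau a+\eta$. Construct $H_m,\dots,H_0$ on $B$ in the same way.

Let $\ket{\Psi_j}$ be the honest state after round $j$. Since all the certificates are positive semidefinite,
\begin{align*}
&\bra{\Psi_j}G_j\otimes1\otimes H_j\ket{\Psi_j}\\
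&\quad\le\bra{\Psi_{j-1}}U_j^\dagger(G_j\otimes1\otimes H_{j-1})U_j\ket{\Psi_{j-1}}\\
&\quad\le\bra{\Psi_{j-1}}G_{j-1}\otimes1\otimes H_{j-1}\ket{\Psi_{j-1}}.
\end{align*}
The initial state is a product, so $\bra\Psi G_m\otimes H_m\ket\Psi\le\bra0G_0\ket0\bra0H_0\ket0$. This proves Proposition~\ref{prop:kit}.

For Proposition~\ref{prop:passive}, apply the lemma once, to $Q$ with $\tau=\lambda$ and to the single state $\rho=\Tr_B\ket\Psi\bra\Psi$. Bob holds a purification of $\rho$, so every extension of $\rho$ arises from a channel on $B$. The hypothesis of that proposition then gives \eqref{eq:payoff}, and the lemma gives the required $G$.

\section{An explicit attack on the check-based protocols}\label{appB}

In Protocol~1 of \cite{Yu}, Alice encodes $x$ and a random bit in two qubits, both in the $\sigma_z$ basis or both in the $\sigma_x$ basis. Bob applies a CNOT gate if $y=0$. He then applies a uniformly random product of $\sigma_y\otimes1$, $1\otimes\sigma_y$ and $\sigma_z\otimes\sigma_z$, and returns the qubits.

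Let Alice send halves of two EPR pairs instead, and store the returned qubits. If the instance is checked, she measures her own halves in one of the two bases, chosen at random, and continues honestly. This reproduces the honest statistics exactly, so she passes every check.

If the instance is not checked, she measures $\sigma_y\otimes\sigma_y$ on the returned qubits. This observable commutes with Bob's masks. Measuring it is therefore equivalent to measuring $O_y$ on the qubits as she sent them, where
\[
O_0=-\sigma_x\otimes\sigma_z,\qquad O_1=\sigma_y\otimes\sigma_y .
\]
The two operators commute, so she can measure both on the halves that she kept. They are real symmetric matrices, so the outcome for $O_y$ agrees with the outcome on the returned qubits. The outcomes for $O_0$ and $O_1$ are independent and uniform. With probability $1/2$ they differ, and then she learns $y$ with certainty. This contradicts Theorem~1 of \cite{Yu}.

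The proof there infers from passed checks that Alice has nearly one bit of Holevo information about $f$, or nearly one bit about $f\oplus y$. But she needs $f$ only when her measurement returns $x=0$, and $f\oplus y$ only when it returns $x=1$.

Bob can cheat as well. The honest message is maximally mixed, so a purified honest Alice holds the state above, up to a local isometry. Averaged over Bob's masks, that state is
\[
\frac{1+O_y\otimes(\sigma_y\otimes\sigma_y)}{16}.
\]
The trace distance between the cases $y=0$ and $y=1$ is exactly $1/2$. Proposition~\ref{prop:passive} with $E=1$, $b=1/2$ and $\lambda\to0$ gives $a\ge1/2$. So Bob may keep his choices in superposition and measure them only in the checked instances. He then passes every check and guesses each remaining $x$ with probability at least $3/4$. This contradicts Theorem~2 of \cite{Yu}.

\end{document}
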